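# Embedded recurrence plots attain the optimal accuracy for classifying dynamical states from noisy time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recurrence plots (RPs) are widely used as inputs for classifying dynamical states. Mohan, Ambika and Meena report 96.86% accuracy on seven classes with a deep network, and observe that delay embedding helps. We determine the best asymptotic accuracy that an RP can support. The sources are all bounded signals in white Gaussian measurement noise, together with white, pink and red noise. For a Euclidean RP with embedding dimension at least two, any classifier of the normalized series of length $n$, taken up to sign, can be reproduced from the binary plot alone with error $\exp(-c\sqrt{\log n})$. The order $\sqrt{\log n}$ in the exponent is exact. The RP therefore attains the Bayes accuracy of the series asymptotically, and its seven-class accuracy tends to 100% whenever the noise-free signal determines the label. Embedding is necessary for this optimality: there are two-class problems on which the embedded Euclidean plot is almost always right, while the non-embedded or maximum-norm plot is close to chance. The results are analytical and asymptotic.

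## I. Introduction

Measurements of physical, biological and engineered systems usually consist of one noisy scalar series. From it one wants to decide whether the dynamics is periodic, quasi-periodic, chaotic, hyperchaotic or stochastic. Recurrence plots [1,2] reduce the series to a binary image that records which reconstructed states are close to each other.

Machine learning has been applied both to recurrence measures [3] and to the images. Mohan, Ambika and Meena [4] trained a dual-branch network, DBResNet-50, on Euclidean RPs with a 5% recurrence rate. It classified the four deterministic regimes and three noise colors with 96.86% accuracy on simulated data. In a separate comparison they obtained 92.6% with embedding and 71.5% without it. The value of embedding had been questioned earlier [5]. Such experiments cannot tell whether the remaining errors come from the network or from information lost in thresholding.

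Existing theory addresses reconstruction. Thiel, Romano and Kurths [6] and Hirata and coworkers [7] recover the shape of a trajectory from its RP. Robinson and Thiel [8] prove that, under a separation condition, the complete recurrence relation determines an attractor up to homeomorphism. Sipers, Borm and Peeters [9] treat unthresholded plots. For $n$ independent uniform points in the unit square, Dani, Díaz, Hayes and Moore [10] recover the positions from the threshold graph with error as small as $O(\sqrt{\log n/n})$. These results do not bound the loss of classification accuracy, because small errors in $n$ samples can add up to a large statistical difference.

In this study we prove that the embedded Euclidean RP is asymptotically sufficient in the sense of Le Cam [11], and we find the order of the loss. To our knowledge this is the first optimality guarantee for classification from RPs. It is uniform over signals and needs no assumption of smoothness, mixing or stationarity.

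Section II describes the data and the classifier. Section III states and proves the results. Section IV discusses their scope, and Section V concludes.

## II. Methodology

### A. Time series datasets

A record is a vector $y=(y_1,\dots,y_n)$. The four deterministic classes and white noise have the form

$$y_t=\theta_t+\sigma\xi_t,\qquad \max_t\theta_t-\min_t\theta_t\le 2A\sigma. \tag{1}$$

Here the $\xi_t$ are independent standard Gaussians, and the signal $\theta$ and the noise level $\sigma>0$ are unknown. The constant $A>0$ is arbitrary. White noise is the case of constant $\theta$.

Pink noise ($\beta=1$) and red noise ($\beta=2$) follow the Timmer–König prescription [12] used in [4]:

$$y_t=\sum_{1\le k\le n/2}k^{-\beta/2}\Big(\xi_k\cos\frac{2\pi kt}{n}+\xi_k'\sin\frac{2\pi kt}{n}\Big), \tag{2}$$

with independent standard Gaussian coefficients. Let $\mathcal P_A$ consist of all sources (1) and the two sources (2).

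### B. Reconstruction of phase space and recurrence plots

Fix a dimension $d$, a delay $\tau$ and a recurrence rate $\rho\in(0,1)$. The delay vectors are

$$Y_i=(y_i,y_{i+\tau},\dots,y_{i+(d-1)\tau}),\qquad 1\le i\le N=n-(d-1)\tau .$$

Delay vectors of other records are likewise written with capital letters. The threshold $\varepsilon(y)$ is the $\lceil\rho\binom N2\rceil$-th smallest of the Euclidean distances $|Y_i-Y_j|$, $i<j$. The plot $R(y)$ has $R_{ij}=1$ if $|Y_i-Y_j|\le\varepsilon(y)$, and $R_{ij}=0$ otherwise. The classifier is not given the threshold.

The plot is unchanged by $y_t\mapsto ay_t+b$ with $a\ne0$. We write $[y]$ for the record modulo these maps. It is the normalized series up to sign. These maps do not change any of the seven labels.

### C. Measure of information loss

A *simulator* $\mathcal S$ is a randomized map from plots to classes $[y]$. The Le Cam deficiency of the RP is

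$$\Delta_n=\inf_{\mathcal S}\ \sup_{P\in\mathcal P_A}\ \mathrm{TV}\big(\text{law of }\mathcal S(R(y)),\ \text{law of }[y]\big),$$

where $y$ has law $P$ and TV is total variation distance. Applying a classifier to a simulated record, in place of the true one, changes the probability of each answer by at most this distance.

Unless stated otherwise, positive constants $c,C$ depend only on $A,d,\tau,\rho$, and $n$ is large. In (1) we may take $\sigma=1$ and $|\theta_t|\le A$.

### D. Model for classification

Let $d\ge2$. A *window* is a vector $(y_i,y_{i+\tau},\dots,y_{i+(2d-2)\tau})$. Call a record *regular* if there is $\theta\in[-A,A]^n$ with the following property. For every product of intervals in $\mathbb R^{2d-1}$, the fraction of windows inside it is within $n^{-1/3}$ of its expectation under $\mathcal N(\theta,I)$.

The expected distribution is a Gaussian mixture with centers in a fixed cube. It has a bounded density, which is bounded below on bounded sets, and uniformly small tails. Hence regular records have three properties.

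- **(R1)** There are constants with $0<\varepsilon_-\le\varepsilon(y)\le\varepsilon_+$. Moreover, a fraction at least $(1+\rho)/2$ of the pairs have distance at most $\varepsilon_+$.
- **(R2)** Every ball of a given radius in a given bounded subset of $\mathbb R^{2d-1}$ contains a window once $n$ is large.
- **(R3)** Any sequence of regular records has a subsequence along which the empirical law of the delay vectors converges weakly to a law with positive density.

Put $\eta=\exp(-\varepsilon_-\sqrt{\log n}/14)$ and $s=\eta^{1/8}$. For each time $t$, fix a delay vector $i(t)$ that contains it. For a record $x$, let $D_i(x)\ge1$ be the number of ones in row $i$ of $R(x)$, and put $\kappa_t(x)=D_{i(t)}(x)^{-3/10}$.

Our simulator has three steps.

1. Let $m(R)$ be the largest $m$ with $R_{ij}=1$ for all $i,j\le m$. If $m(R)\ge\sqrt n$, output a fresh red noise record. If $\log n\le m(R)<\sqrt n$, output a fresh pink noise record.
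2. Otherwise choose a regular record $z$ with $R(z)=R$. If there is none, the output is arbitrary.
3. Draw $U$ uniformly from $[0,1]$, and independent standard Gaussian vectors $\zeta,\zeta'$. With $\lambda=\mathrm{sd}(z)e^U$, where sd is the sample standard deviation, output $[z^1]$, where

$$z^0=z+\lambda s\zeta,\qquad z^1_t=z_t+\lambda\,\kappa_t(z^0)\,\zeta_t'. \tag{3}$$

Adding noise to undo a discretization is a standard device in the comparison of experiments [13]. Here a preliminary copy $z^0$ sets the amount of noise for each sample, because poorly connected samples need more of it.

## III. Results

**Theorem 1.** For $d\ge2$ and every $A,\tau,\rho$, and all large $n$,

$$e^{-C\sqrt{\log n}}\le\Delta_n\le e^{-c\sqrt{\log n}} .$$

The simulator of Section II D attains the upper bound.

**Corollary 1.** For every classifier of $[y]$ there is a randomized classifier of $R(y)$ whose label probabilities agree with it to within $e^{-c\sqrt{\log n}}$, for every source in $\mathcal P_A$. For every prior on labeled sources in $\mathcal P_A$, even one depending on $n$, the Bayes accuracies from $R(y)$ and from $[y]$ differ by at most $e^{-c\sqrt{\log n}}$.

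This follows by composing the classifier with the simulator.

**Corollary 2.** Fix a prior on the seven classes. Suppose that each source of type (1) consists of a noise level $\sigma>0$ and an independent bounded stationary ergodic signal. Suppose also that its label is a measurable function of the law of the noise-free signal, invariant under affine maps. Then for $d\ge2$ there are classifiers of $R(y)$ whose accuracy tends to 1.

**Theorem 2.** Consider the non-embedded plot, or the maximum-norm plot with any $d$ and $\tau$, at a fixed recurrence rate. For every $\chi>0$ there is an $A$ such that, for all large $n$, there are two equally likely sources (1) with periodic signals for which:

- every classifier of that plot has accuracy at most $1/2+\chi$;
- a classifier of any given Euclidean plot with $d\ge2$ has accuracy at least $1-\chi$.

Sections A–D prove the upper bound in Theorem 1 and Corollary 2. Section E proves the lower bound, and Section F proves Theorem 2.

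### A. Sampling properties of the delay vectors

Let $y=\theta+\xi$, and let $\phi$ denote the standard Gaussian density. The intensity of the delay vectors is $\Lambda(x)=\sum_i\phi(x-\Theta_i)$, where $\Theta_i$ are the delay vectors of $\theta$. Term by term,

$$cNe^{-(|x|+A\sqrt d)^2/2}\le\Lambda(x)\le N,\qquad \Big|\log\frac{\Lambda(x+h)}{\Lambda(x)}+\langle x,h\rangle\Big|\le A\sqrt d\,|h|+\frac{|h|^2}2 . \tag{4}$$

Write $\varepsilon=\varepsilon(y)$ and $\delta=n^{-9/10}$, and define

$$W(x)=\Lambda(x)e^{\varepsilon|x|/2},\qquad W_*(x)=\Lambda(x)e^{\varepsilon_-|x|/5}.$$

For a cap $\Gamma$ of the unit sphere and an interval $I$, define the sector $S(x,\Gamma,I)=\{x-ru:u\in\Gamma,\ r\in I\}$.

**Lemma 1.** Fix $r_0>0$. With probability at least $1-2\eta$, the following hold.

(i) The record $y$ is regular.

(ii) Let $|x|\le\log n$, let $\Gamma$ have radius at least $r_0$, and let $I\subset[\varepsilon_-/2,2\varepsilon_+]$. If $S=S(x,\Gamma,I)$ satisfies $|I|\inf_S\Lambda\ge\log^2n$, then $S$ contains a delay vector.

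(iii) For $|x|\le\log n$ and $r\in[\varepsilon_-/2,2\varepsilon_+]$,

$$c\Lambda(x)e^{r|x|/2}-\log^2n\le\#\{i:|Y_i-x|\le r\}\le C\big(\Lambda(x)e^{r|x|}+\log^2n\big).$$

(iv) $\sum_iW_*(Y_i)^{-6/5}\le\eta$.

*Proof.* Split the indices by their residue modulo $(2d-2)\tau+1$. Within each residue class the windows are independent, and so are the delay vectors.

For (i), apply Hoeffding's inequality in each class to boxes with endpoints in $n^{-1}\mathbb Z\cap[-\log n,\log n]$ or at $\pm\infty$. Every box lies between two such boxes whose expected fractions differ by $O(1/n)$.

In (ii), $|I|\ge1/n$ because $\Lambda\le N$. So $S$ contains a sector of comparable volume whose center and radii lie on a grid of mesh $n^{-2}$, and whose cap belongs to a fixed finite family. Its expected count is at least $c\log^2n$, so it is empty with probability at most $e^{-c\log^2n}$. There are polynomially many such sectors.

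For (iii), inequality (4) puts the expected count between $c\Lambda(x)e^{r|x|/2}$ and $C\Lambda(x)e^{r|x|}$. For the lower bound, use the ball of radius $r/4$ centered at $x-3rx/(4|x|)$. Chernoff's bounds and the same grid finish the argument.

For (iv), use $\min(1,W_*^{-6/5})\le W_*^{-6/5}$ near the origin and $\min(1,W_*^{-6/5})\le W_*^{-1}$ far from it:

$$\mathbb E\sum_i\min\big(1,W_*(Y_i)^{-6/5}\big)\le\int_{|x|\le\sqrt{\log n}}\Lambda^{-1/5}\,dx+\int_{|x|>\sqrt{\log n}}e^{-\varepsilon_-|x|/5}\,dx\le\eta^2 .$$

Here $\Lambda\ge n^{1/2-o(1)}$ in the first region. By Markov's inequality the sum is at most $\eta<1$ with probability at least $1-\eta$. In that case no term is truncated. ∎

Parts (i) and (iv) give $W(Y_i)\ge W_*(Y_i)\ge\eta^{-5/6}$ for all $i$. By the Gaussian decay of $\Lambda$, they also give $|Y_i|\le\log n$.

We also need paths whose edges all have length very close to the threshold. Fix a small $\vartheta>0$ and a coordinate axis $e_k$. Choose distinct unit vectors $u_1,u_2,u_3$ within $\vartheta$ of $e_k$. Let $q_1,\dots,q_{12}$ be the sequence

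$$-u_1,\ u_2,\ -u_3,\ u_1,\ -u_2,\ u_3$$

written twice. These steps sum to zero, and consecutive steps are not parallel.

**Lemma 2.** Fix $L$ and $\vartheta$. There is $r_1\in(0,1)$ such that the following holds with probability at least $1-e^{-c\log^2n}$, where $c$ may depend on $L$ and $\vartheta$. For every axis $k$, every $\varepsilon\in[\varepsilon_-,\varepsilon_+]$, and all points with $|P_0|\le L$ and $|P_{12}-P_0|\le r_1$, there are delay vectors $P_1,\dots,P_{11}$ such that:

- for odd $l$, $P_{l-1}-P_l$ has length in $[\varepsilon-\delta,\varepsilon]$;
- for even $l$, $P_l-P_{l-1}$ has length in $(\varepsilon,\varepsilon+\delta]$;
- all twelve of these vectors have directions within $2\vartheta$ of $e_k$.

*Proof.* First fix $k,\varepsilon,P_0,P_{12}$. We seek $P_l$ in a small ball of fixed radius around $P_0+\varepsilon(q_1+\dots+q_l)$, with all lengths in the middle thirds of the stated intervals. Small balls and a small $r_1$ ensure the condition on directions.

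At each interior vertex, the distances to its two neighbors have uniformly independent gradients. Thus one length constraint confines a vertex to a set of volume at most $C\delta$, and two constraints confine it to volume at most $C\delta^2$.

The map from $(P_1,\dots,P_{11})$ to the twelve lengths is a submersion at the reference chain. Indeed, a linear relation among the differentials, with coefficients $t_l$, gives $t_lq_l=t_{l+1}q_{l+1}$ at each interior vertex. This forces every $t_l$ to vanish. By the implicit function theorem, the admissible chains have volume at least $c\delta^{12}$ if $r_1$ is small. The constants are uniform, by translation invariance and compactness of $[\varepsilon_-,\varepsilon_+]$.

Take one residue class of independent delay vectors. Their densities lie between two positive constants on the balls involved. Split the class into $\lfloor\log^2n\rfloor$ groups, and each group into eleven layers of $M\asymp n/\log^2n$ vectors. Let $X$ count the admissible chains in one group that take $P_l$ from layer $l$. Then $\mathbb EX\ge cM^{11}\delta^{12}$.

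One chain is admissible with probability at most $C\delta^{12}$. Suppose a second chain shares exactly $j<11$ interior vertices with it. Each run of $p$ new vertices contributes a factor at most $C\delta^{p+1}$, since its last vertex has two constraints and the others have one each. Both chains are therefore admissible with probability at most $C\delta^{24-j}$. There are at most $CM^{22-j}$ such pairs, so

$$\frac{\mathbb EX^2}{(\mathbb EX)^2}\le C\sum_{j=0}^{10}(M\delta)^{-j}+\frac{C}{M^{11}\delta^{12}}\le C .$$

Here $M\delta\to\infty$ and $M^{11}\delta^{12}=n^{1/5-o(1)}$. By Cauchy–Schwarz, $\mathbb P(X>0)\ge c$. All groups fail with probability at most $e^{-c\log^2n}$.

Finally, take a union bound over a grid of mesh $\delta/(100\sqrt d)$ for $\varepsilon,P_0,P_{12}$. The unused thirds of the intervals absorb the rounding. ∎

### B. Recovery of the series from its plot

Suppose that $y$ and $z$ are regular and $R(y)=R(z)$. An *alignment* of $z$ is an affine image $\hat y$ with $\varepsilon(\hat y)=\varepsilon(y)$. Put $V_i=\hat Y_i-Y_i$.

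We use the Beckman–Quarles theorem [14]: for $d\ge2$, a map of $\mathbb R^d$ into itself that preserves one positive distance is an isometry.

**Lemma 3.** For fixed $L$, some alignment satisfies $\max_{|Y_i|\le L}|V_i|=o(1)$, uniformly over such pairs $y,z$.

*Proof.* Suppose this fails along a sequence of pairs. Rescale $z$ to have the threshold of $y$. By (R1) and (R3), we may pass to a subsequence on which the threshold tends to some $\varepsilon_0>0$ and the empirical law of $(Y_j,Z_j)$ tends to a law $\pi$. Both marginals of $\pi$ have positive densities.

Suppose $Y_{i_n}\to x$ along any further subsequence. Row $i_n$ has a positive limiting fraction of ones, so $Z_{i_n}$ is bounded by tightness. Let $p$ be a limit point. Since the rows of the two plots agree and spheres have measure zero,

$$\mathbf 1\{|x-x'|\le\varepsilon_0\}=\mathbf 1\{|p-p'|\le\varepsilon_0\}\quad\text{for $\pi$-almost all }(x',p').$$

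Two distinct balls of equal radius differ on a set of positive measure. Hence this identity determines $p=f(x)$ uniquely. By (R2), $f$ is defined on all of $\mathbb R^d$.

Thus $Y_{i_n}\to x$ always implies $Z_{i_n}\to f(x)$. A diagonal argument shows that $f$ is continuous. It follows that $\max_{|Y_i|\le L}|Z_i-f(Y_i)|\to0$.

Equality of the plots gives $|f(x)-f(x')|\le\varepsilon_0$ when $|x-x'|<\varepsilon_0$, and $|f(x)-f(x')|\ge\varepsilon_0$ when $|x-x'|>\varepsilon_0$. By continuity, $f$ preserves the distance $\varepsilon_0$. Hence $f(x)=Qx+b$ with $Q$ orthogonal.

The vectors $Z_i$ and $Z_{i+\tau}$ share $d-1$ samples. Together with (R2), this gives

$$f_{k+1}(x_0,\dots,x_{d-1})=f_k(x_1,\dots,x_d),\qquad 1\le k<d .$$

Comparing coefficients gives $Q_{k+1,1}=Q_{k,d}=0$, $Q_{k+1,l+1}=Q_{k,l}$ and $b_{k+1}=b_k$. So $Q=\pm I$ and all entries of $b$ are equal. This supplies the required alignment, a contradiction. ∎

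**Lemma 4.** There are $r_*>0$ and $C_1\ge1$, depending only on $d$, with the following property. Let $\nu$ be a unit vector and $0<h\le\varepsilon/100$. Suppose that, for every cap $\Gamma\subset\{u:\langle u,\nu\rangle\ge0.7\}$ of radius $r_*$, each of the sectors

$$S(Y_i,\Gamma,[\varepsilon-h,\varepsilon]),\qquad S(Y_i,\Gamma,(\varepsilon,\varepsilon+h])$$

contains a $Y_j$ with $|V_j|\le h$. Then $|V_i|\le C_1h$.

*Proof.* A point of the inner sector with direction $u$ gives $|\varepsilon u+V_i|\le\varepsilon+2h$. A point of the outer sector with direction $u'$ gives $|\varepsilon u'+V_i|\ge\varepsilon-2h$. Squaring and subtracting yields $\langle u-u',V_i\rangle\le4h$.

For $d\ge2$, the cap $\{\langle u,\nu\rangle\ge0.8\}$ lies in no hyperplane. Its width in every direction is therefore at least some $2c_0>0$. Take $r_*\le\min(c_0/2,0.1)$, and center the two small caps at its extreme points in the direction of $V_i$. Then $\langle u-u',V_i\rangle\ge c_0|V_i|$. ∎

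**Proposition 5.** With probability at least $1-3\eta$, every regular $z$ with $R(z)=R(y)$ has an alignment satisfying

$$|V_i|\le(\log^2n)\,W(Y_i)^{-9/10}\qquad\text{for all }i. \tag{5}$$

*Proof.* Consider $x'=x-ru$ with $\langle u,x/|x|\rangle\ge0.7$ and $|r-\varepsilon|\le\varepsilon/100$. By (4), $\Lambda(x')\ge c\Lambda(x)e^{0.69\varepsilon|x|}$. We can therefore fix $L_0\ge3\varepsilon_+$ so that $|x|>L_0$ implies

$$|x'|\le|x|-\varepsilon_-/2,\qquad \Lambda(x')\ge C_1^2\,W(x). \tag{6}$$

Put $L=\sqrt dL_0+1$. We work on the events of Lemmas 1 and 2, with $\vartheta$ chosen below and $r_0=\min(r_*,\vartheta,r_1/(8\varepsilon_+))$. In Steps 1–3, no constant $C$ depends on $\vartheta$.

Take the alignment from Lemma 3, and choose its additive constant to minimize $\Omega_0=\max_{|Y_i|\le L_0}|V_i|$. Then $\Omega_0=o(1)$. Let $\Omega$ be the same maximum over $|Y_i|\le L+25\varepsilon_+$, a ball that contains all the chains used below.

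By Lemma 1(ii), the sectors of width $\delta$ in this region are occupied. Lemma 4 and (6) enlarge the radius by $\varepsilon_-/2$ at a time, so a bounded number of applications gives

$$\Omega\le C(\Omega_0+\delta). \tag{7}$$

Write $E=\vartheta\Omega+\delta+\Omega^2$.

*Step 1: nearby vectors have nearly equal errors.* Let $Y_i-Y_j=ru$ with $|u|=1$, both vectors lying in the larger ball. Expand $|ru+V_i-V_j|^2$ and use the equality of the plots. This gives

$$\begin{aligned}\langle u,V_i-V_j\rangle&\le C\delta&&\text{if }r\in[\varepsilon-\delta,\varepsilon],\\ \langle u,V_i-V_j\rangle&\ge-C(\delta+\Omega^2)&&\text{if }r\in(\varepsilon,\varepsilon+\delta].\end{aligned} \tag{8}$$

Suppose $|Y_i|,|Y_{i'}|\le L$ and $|Y_i-Y_{i'}|\le r_1$. Join the two vectors by the chain of Lemma 2. Replacing $u$ by $e_k$ in (8) costs at most $4\vartheta\Omega$. So the $k$th component of the error decreases by at most $CE$ along each edge. Sum over the twelve edges, exchange $i$ and $i'$, and repeat for every $k$. We obtain $|V_i-V_{i'}|\le CE$.

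*Step 2: the error is nearly a function of the sample value.* Let $J=[-L_0,L_0]$. For $x\in J^d$, define $V(x)$ as the error of some delay vector within $r_1/2$ of $x$. By Step 1, every other such vector has error $V(x)+O(E)$.

By (R2), any $(x_{1-d},\dots,x_{d-1})\in J^{2d-1}$ is approximated by a window. Its central sample occupies position $k$ in one delay vector, for each $k$. Hence the components

$$V^k(x_{1-k},\dots,x_{d-k}),\qquad k=1,\dots,d,$$

agree up to $O(E)$. The cases $k=1$ and $k=d$ have only the argument $x_0$ in common. With $w(p)=V^d(0,\dots,0,p)$, it follows that

$$V^k(x)=w(x_k)+O(E)\qquad(x\in J^d,\ 1\le k\le d).$$

*Step 3: this function is nearly constant.* Let $x$ and $x-\varepsilon u$ lie in $J^d$, with $|u|=1$. Take a delay vector within $r_1/4$ of $x$. By Lemma 1(ii), it has neighbors of both types in (8) near $x-\varepsilon u$. Therefore

$$\langle u,V(x)-V(x-\varepsilon u)\rangle=O(E).$$

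Choose $\varepsilon u=(\ell,\ell',0,\dots,0)$ with $\ell\in[\varepsilon/2,\varepsilon]$ and $\ell'=\sqrt{\varepsilon^2-\ell^2}$, and choose $x-\varepsilon u=(p,0,\dots,0)$. Then

$$w(p+\ell)-w(p)=\gamma(\ell)+O(E)\qquad(p,\ p+\ell\in J),$$

where $\gamma(\ell)=-(\ell'/\ell)(w(\ell')-w(0))$ does not depend on $p$.

Since $\gamma(\varepsilon)=0$, the function $w$ has period $\varepsilon$ up to $O(E)$. So there are points of $[0,\varepsilon)$ at which $w$ is within $CE$ of its supremum and of its infimum on $J$. Using these points as $p$ gives $|\gamma(\ell)|\le CE$. Any two points of $[0,\varepsilon)$ are joined within $J$ by at most two steps with lengths in $[\varepsilon/2,\varepsilon]$. Hence $w$ is constant up to $O(E)$.

The additive constant was chosen optimally, so $\Omega_0\le CE$. With (7), this gives

$$\Omega_0\le C\vartheta(\Omega_0+\delta)+C\delta+C(\Omega_0+\delta)^2 .$$

Fix $\vartheta$ with $C\vartheta\le1/4$. Since $\Omega_0=o(1)$, we conclude that $\Omega_0\le C\delta$. As $W\le Cn$ on this ball, (5) holds for $|Y_i|\le L_0$.

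*Step 4: the tails.* Proceed by induction in increasing order of $|Y_i|$. For $x=Y_i$ with $|x|>L_0$, put

$$h=C_1^{-1}(\log^2n)\,W(x)^{-9/10}.$$

Lemma 1(iv) gives $h\le\varepsilon/100$. Consider the sectors of Lemma 4 with $\nu=x/|x|$. By (6), $h\inf\Lambda\ge\log^2n$ on each of them, so each contains a delay vector $Y_j$. This vector has smaller norm than $x$, and $W(Y_j)\ge\Lambda(Y_j)\ge C_1^2W(x)$. The induction hypothesis gives $|V_j|\le h$. Lemma 4 then gives (5) for $i$. ∎

### C. Classification of noisy signals

We analyze steps 2 and 3 of the simulator for a source (1). On the event of Proposition 5, the record $y$ is regular, so step 2 finds some $z$.

The law of $[z^1]$ is unchanged when $z$ is replaced by an affine image. We may therefore apply (3) to the alignment $\hat y$. Put $v=\hat y-y$. By (5) and Lemma 1(iv),

$$|v|^2\le\eta\log^4n. \tag{9}$$

**Fixing the scale.** The function sd is $n^{-1/2}$-Lipschitz. Gaussian concentration and (9) give

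$$|\mathrm{sd}(\hat y)-\lambda_0|\le Cn^{-1/3},\qquad \lambda_0=\mathbb E\,\mathrm{sd}(y)\in[1/2,A+1],$$

outside a further event of probability $e^{-cn^{1/3}}$. Since $U$ is uniform, replacing $\lambda$ by $\lambda_0e^U$ costs at most $Cn^{-1/3}$ in total variation. We may now condition on a value of $\lambda$ that is independent of $y$ and lies between two positive constants.

Let $(y^0,y^1)$ be the result of applying (3) to the true record $y$. Except with probability $e^{-c\log^2n}$, we have $\max_i|Y_i^0-Y_i|\le\varepsilon/100$. Then every distance, and hence the threshold, changes by at most $\varepsilon/50$. So $D_i=D_i(y^0)$ lies between the counts of the balls of radii $0.96\varepsilon$ and $1.04\varepsilon$ around $Y_i$. Lemma 1(iii) and (iv) give

$$cW_*(Y_i)\le D_i\le C\Lambda(Y_i)e^{1.04\varepsilon|Y_i|}.$$

Combining this with (5), and writing $\kappa_t=\kappa_t(y^0)$, we get

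$$\sum_t\kappa_t^4\le C\eta,\qquad \sum_t\frac{v_t^2}{\kappa_t^2}\le C\log^4n\sum_i\Lambda(Y_i)^{-6/5}e^{-0.276\varepsilon|Y_i|}\le C\eta\log^4n. \tag{10}$$

The last inequality uses $0.276\,\varepsilon\ge\frac65\cdot\frac{\varepsilon_-}{5}$.

**Replacing $\hat y$ by $y$.** By Pinsker's inequality, two Gaussians with a common covariance are at total variation distance at most the standardized distance between their means. Apply this first to the preliminary copy in (3). Then apply it to the second copy, conditionally on the first. By (9) and (10), using $y$ in place of $\hat y$ costs at most

$$C\eta^{1/2}(\log^2n)(1+1/s).$$

**Removing the added noise.** Given $y^0$, the coordinates of $y$ are independent Gaussians with variance $\omega=\lambda^2s^2/(1+\lambda^2s^2)$. Those of $y^1$ have the same conditional means and variances $\omega+\lambda^2\kappa_t^2$. This is exact, because $\kappa_t$ depends only on $y^0$.

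The relative entropy of $\mathcal N(0,1+r)$ with respect to $\mathcal N(0,1)$ is at most $r^2/4$. Pinsker's inequality and (10) therefore bound the conditional distance by

$$C\Big(\sum_t\kappa_t^4\Big)^{1/2}\Big/s^2\le C\eta^{1/2}/s^2,$$

outside an event of probability $O(\eta)$.

With $s=\eta^{1/8}$, all these costs and exceptional probabilities add up to at most $C\eta^{1/4}$, uniformly in $\theta$.

### D. Classification of colored noise

We show that step 1 takes the wrong branch with probability at most $e^{-c\sqrt{\log n}}$.

**Sources (1).** If $y$ is regular and $m(R)\ge\log n$, then $|y_t-y_1|\le\varepsilon_+$ for all $t\le\log n$. Conditionally on $y_1$, these events are independent for $t\ge2$, and each has probability at most $1-c$. The error is at most $n^{-c}$.

For the sources (2), the variance of an increment at circular lag $1\le\ell\le n/2$ is

$$\sum_k4k^{-\beta}\sin^2\frac{\pi k\ell}n\asymp\begin{cases}\log(2\ell),&\beta=1,\\ \ell/n,&\beta=2.\end{cases} \tag{11}$$

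For the upper bounds, split the sum at $k=n/\ell$. For the lower bound with $\beta=2$, keep $k\le n/(2\ell)$. For $\beta=1$, the $j$th period of the squared sine contributes at least $c/j$.

Let $F(r)$ be the fraction of pairs $i<j\le N$ with $|y_i-y_j|\le r$. Then $\varepsilon\le r$ implies $F(r)\ge\rho$.

**Red noise.** By (11), $\mathbb EF(r)\le Cr$. So $\varepsilon>n^{-1/8}$ except with probability $Cn^{-1/8}$. Increments at lags up to $\sqrt n+1$ have standard deviation at most $Cn^{-1/4}$. Gaussian tails and a union bound give $m(R)\ge\sqrt n$ with probability at least $1-n^{-c}$.

**Pink noise.** Bound the indicator in $F(r)$ above by a $1/r$-Lipschitz function of $y_i-y_j$ that takes values in $[0,1]$ and is supported on $[-2r,2r]$. For $r=c_1\sqrt{\log n}$ with $c_1$ small, the resulting average has mean at most $\rho/2$ by (11). By Parseval's identity, it is $C/r$-Lipschitz in the Gaussian coefficients. Gaussian concentration [15] gives $\varepsilon>c_1\sqrt{\log n}$ with probability at least $1-n^{-c}$.

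Markov's inequality over the pairs gives $\varepsilon\le C|y|/\sqrt n$. The quantity $|y|/\sqrt n$ is 1-Lipschitz in the coefficients and has mean $O(\sqrt{\log n})$. So $\varepsilon\le C\sqrt{\log n}$ with probability at least $1-n^{-c}$.

Increments at lags up to $\log n+1$ have variance $O(\log\log n)$. Hence $m(R)\ge\log n$ except with probability $e^{-c\log n/\log\log n}$.

Now take about $n^{1/4}/2$ times in $[1,\sqrt n]$, spaced $\lceil n^{1/4}\rceil$ apart. By (11), the corresponding samples have pairwise $L^2$ distances at least $c\sqrt{\log n}$. Sudakov's inequality [15] states that $M$ centered jointly Gaussian variables at pairwise $L^2$ distance at least $a$ have expected maximum at least $ca\sqrt{\log M}$. So the range of these samples has mean at least $c\log n$. The range is $C\sqrt{\log n}$-Lipschitz in the coefficients, so it exceeds $\varepsilon$ with probability at least $1-n^{-c}$. On that event $m(R)<\sqrt n$.

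Together with Section C, this proves the upper bound in Theorem 1.

In [4], $(d,\tau)$ is selected from the data. The upper bound remains valid if the pair is selected from a fixed finite set with $d\ge2$ and is reported with the plot. One intersects the good events, and uses the largest $\eta$ and the largest $\kappa_t$ over the candidates. Estimates (9) and (10) then change only by constant factors.

*Proof of Corollary 2.* Step 1 identifies pink and red noise with vanishing error. For the other sources, put $y'_t=(y_t-y_1)/(y_2-y_1)$. This sequence is determined by the increasing family of classes $[(y_1,\dots,y_n)]$.

An ergodic signal plus independent white noise is ergodic. So $y'$ almost surely determines, through its empirical frequencies, the law of an affine image of the noisy process. The signal is bounded, so the noise variance in this law equals $\lim_{p\to\infty}2p^{-2}\log M(p)$, where $M$ is the moment generating function of one sample. Dividing characteristic functions by the Gaussian factor gives the law of an affine image of the signal, and hence the label. By martingale convergence, the Bayes error from $[y]$ tends to zero.

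The families $\mathcal P_A$ increase with $A$. Theorem 1 therefore gives a slowly increasing $A_n\to\infty$ for which the simulation error still tends to zero. Compose that simulator with the Bayes classifier. Every source eventually lies in $\mathcal P_{A_n}$, so dominated convergence finishes the proof. ∎

### E. The rate cannot be improved

The obstruction is an isolated outlier, whose size the plot does not record.

Let $\theta_t=0$ on the first quarter of the record and $\theta_t=A$ on the second quarter. On the remaining set $T$, choose the $\theta_t$ independently and uniformly from $\{0,A\}$. Put

$$u=\sqrt{2\log n}+A+\varepsilon_++2,\qquad K=e^{Au-A^2/2}.$$

A rule may abstain, with gain zero, or name one $t\in T$. Naming $t$ gains $1$ if $\theta_t=A$ and $-K$ otherwise. The expected gain is

$$\sum_{t\in T}\mathbb E\int\mathbf 1\{\text{the rule names }t\}\,g(y_t)\,dy_t,\qquad g(x)=\tfrac12\big(\phi(x-A)-K\phi(x)\big),$$

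where the expectation is over the other samples and any randomization.

The function $g$ is positive exactly on $(u,\infty)$. Let $G=\int_u^\infty g$. Integrating over $[u+1,u+2]$ gives $G\ge n^{-1}e^{-C\sqrt{\log n}}$. Also $G\le\phi(u-A)$, whereas $g\le-c\,\phi(u-A-\frac12)$ on $[u-1,u-\frac12]$. Hence $\int_{u-1}^\infty g<0$ for large $n$.

**Rules based on the plot.** With probability $1-o(1)$, uniformly in $t$, the other samples are at most $u-2-\varepsilon_+$. With the same probability, (R1) provides at least $\lceil\rho\binom N2\rceil$ pairs that do not involve $y_t$ and have distance at most $\varepsilon_+$.

On these events, the plot is constant for $y_t\in[u-1,\infty)$, since every distance involving $y_t$ exceeds $\varepsilon_+$. The integral over $y_t$ is then nonpositive. Otherwise it is at most $G$. Every such rule therefore gains at most $o(|T|G)$.

**A rule based on $[y]$.** Let $m_0,m_1$ be the means of the first two quarters. Name $t$ if it is the only index in $T$ with $A(y_t-m_0)/(m_1-m_0)>u$. This rule is affine invariant.

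Except with probability $e^{-cn^{1/3}}$, its cutoff for $y_t$ is within $n^{-1/4}$ of $u$. On $[u-1,u+1]$ we have $|g|\le n^{-1}e^{C\sqrt{\log n}}$, so this displacement costs $o(G)$. No other index exceeds the cutoff, with probability $1-o(1)$. The rule therefore gains $(1-o(1))|T|G$.

The gain ranges over an interval of length $1+K$. A simulator with error $\Delta$ would turn the second rule into a rule of the first kind, losing at most $(1+K)\Delta$. Thus

$$\Delta_n\ge\frac{(1-o(1))|T|G}{1+K}\ge e^{-C\sqrt{\log n}} .$$

This completes the proof of Theorem 1. ∎

### F. Classification without Euclidean embedding

The non-embedded plot is the maximum-norm plot with $d=1$. It is known to leave a monotone distortion of the signal undetermined [6,8]. We show that such a distortion can hide a statistically large difference.

Take $\theta_t=\sin\omega t$ with $\omega/2\pi$ irrational. By equidistribution, the maximum-norm distances between its delay vectors have a limiting law. This law has no atoms and is supported on an interval, since it is the law of a continuous function of two phases whose level sets are null. Let $\varepsilon_*>0$ be its unique $\rho$-quantile.

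Put $g_\varepsilon(x)=\sin(2\pi x/\varepsilon)$ and $h=H\sigma/\sqrt n$. The second signal is

$$\theta'_t=\theta_t+h\,g_{\varepsilon_*}(\theta_t).$$

Both signals sample periodic functions, and both satisfy (1) with $A=2/\sigma$. We choose first $H$ large, then $\gamma\in(0,\varepsilon_*/2)$ small, and finally $\sigma$ small.

**The series separates the sources.** Let $\tilde g$ be the component of $(g_{\varepsilon_*}(\theta_t))_t$ orthogonal to the constant vector and to $\theta$. Then $|\tilde g|/\sqrt n\to b>0$, because $g_{\varepsilon_*}$ is not affine on $[-1,1]$.

The variable $\langle y,\tilde g\rangle/(\sigma|\tilde g|)$ is Gaussian with unit variance. Its mean is $0$ under $\theta$ and $Hb+o(1)$ under $\theta'$. Under both sources, $\mathrm{sd}(y)\to(1/2+\sigma^2)^{1/2}$ in probability. Thresholding the affine-invariant statistic

$$\frac{|\langle y,\tilde g\rangle|}{|\tilde g|\,\mathrm{sd}(y)}$$

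therefore gives limiting error at most $\mathbb P(|\xi_1|\ge Hb/2)$. Choose $H$ so that this is below $\chi/2$. Corollary 1 transfers this accuracy to the Euclidean plot.

**The maximum-norm plot does not.** Let $B=\{y:|\varepsilon(y)-\varepsilon_*|\le\gamma\}$. The limiting fraction of samples with $\sigma|\xi_t|>\sqrt\sigma$ is at most $\sigma$. Thus all but a fraction $O(d\sigma)$ of the distances move by at most $2\sqrt\sigma$ when noise is added. For small $\sigma$, it follows that $P_\theta(B)\to1$.

On $B$, define

$$\Psi(y)_t=y_t+h\,g_{\varepsilon(y)}(y_t).$$

For large $n$, the map $x\mapsto x+hg_\varepsilon(x)$ is increasing and commutes with translation by $\varepsilon$. It preserves whether a scalar difference has absolute value less than, equal to, or greater than $\varepsilon$. So $\Psi$ is injective and preserves both the threshold and the plot.

Near almost every $y$, we have $\varepsilon(y)=y_j-y_k$ for a fixed pair $j,k$. In the coordinates $(\varepsilon,(y_t)_{t\ne j})$ the map $\Psi$ is triangular, with Jacobian $\prod_{t\ne j}(1+hg'_\varepsilon(y_t))$.

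Let $p_\theta$ denote the density of $y$ under $\theta$, and let $\mathcal L$ be the logarithm of this Jacobian times $p_{\theta'}(\Psi(y))/p_\theta(y)$. For any set $\mathcal E$ of plots, a change of variables gives

$$P_{\theta'}(R\in\mathcal E)\ge\mathbb E_\theta\big[e^{\mathcal L};\,B,\ R\in\mathcal E\big].$$

The two laws of the plot are therefore at total variation distance at most $P_\theta(B^c)+\mathbb E_\theta[|\mathcal L|;B]$.

Put $a_t(\varepsilon)=g_\varepsilon(y_t)-g_{\varepsilon_*}(\theta_t)$. On $B$, with $\varepsilon=\varepsilon(y)$, expansion gives

$$\mathcal L=-HX(\varepsilon)-\frac{H^2}{2n}\sum_ta_t(\varepsilon)^2+O(H^2\sigma^2+h),$$

where

$$X(\varepsilon)=\frac1{\sqrt n}\sum_t\big(\xi_ta_t(\varepsilon)-\sigma g_\varepsilon'(y_t)\big).$$

From here on, constants depend only on $\varepsilon_*$. For each fixed $\varepsilon$, the summands of $X$ are independent, and they have mean zero by Gaussian integration by parts. The same holds for their derivatives in $\varepsilon$.

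Since $|a_t(\varepsilon_*)|\le C\sigma|\xi_t|$, we have $\mathbb EX(\varepsilon_*)^2\le C\sigma^2$. Also $\mathbb E|\partial_\varepsilon X|^2\le C$. Integrating in $\varepsilon$ gives

$$\mathbb E\sup_{|\varepsilon-\varepsilon_*|\le\gamma}|X(\varepsilon)|\le C(\sigma+\gamma),\qquad \mathbb E\sup_{|\varepsilon-\varepsilon_*|\le\gamma}a_t(\varepsilon)^2\le C(\sigma+\gamma)^2 .$$

The total variation distance is thus at most

$$CH(\sigma+\gamma)+CH^2(\sigma+\gamma)^2+o(1).$$

Choose $\gamma$ and then $\sigma$ to make this less than $2\chi$. For two equally likely sources, the best accuracy is one half plus half this distance. This proves Theorem 2. ∎

## IV. Discussion

Theorem 1 applies to the noise model, normalization, delay embedding and fixed recurrence rate used in [4]. It replaces a comparison among three networks by a comparison with every classifier of the normalized series, taken up to sign. When the classes are symmetric under a change of sign, the sign is itself uninformative. For long records, any persistent gap to the best attainable accuracy must therefore come from later stages, such as resizing, architecture or training.

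The signal in (1) is an arbitrary bounded sequence. The guarantee consequently covers drift, amplitude modulation and transitions between regimes, and it holds for any labeling of the sources. Theorem 2 gives a rigorous form of the observation in [4] that embedding adds information. It also shows that the norm matters. It does not derive the measured values of 92.6% and 71.5%.

The results have limitations. Lemma 3 uses compactness, so we give no explicit record length at which the accuracy exceeds 96.86%, and we make no finite-sample comparison with DBResNet-50. The simulator uses the full-resolution plot, and we give no efficient algorithm for its second step. The measurement noise must be white, Gaussian and nonzero.

## V. Conclusion

We have shown that the binary recurrence plot of a Euclidean delay embedding asymptotically retains all the statistical information in the normalized series, up to sign. The worst-case loss is $\exp(-\Theta(\sqrt{\log n}))$. RP classifiers can therefore reach the Bayes accuracy, and their accuracy on the seven dynamical and noise classes tends to 100% whenever the label is identifiable from the noise-free signal. Non-embedded and maximum-norm plots do not retain all this information. Explicit finite-sample constants, an efficient simulator, and extensions to correlated measurement noise remain open.

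## Data Availability

No data were generated or analyzed.
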